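\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ten}{\mathrm{T}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Env}{\mathrm{U}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\RHom}{\mathcal{RH}om}

\title[The Ext algebra of a tame quantized cycle]
{The Ext algebra of a tame quantized cycle:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

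\begin{document}

\begin{abstract}
For a tame quantized cycle $(X,\sigma)$ in $Y$, Calaque and Grivaux proved that
$\Nor_{X/Y}[-1]$ is a Lie algebra in the derived category of $X$, with universal
enveloping algebra $\RHom_{\cO_Y}(\cO_X,\cO_X)$. We give a short, self-contained
proof. The original argument obtains the product from a categorical
Poincar\'e--Birkhoff--Witt theorem, which rests on operads and on the
Baker--Campbell--Hausdorff series. Here the product, the Jacobi identity and the
PBW isomorphism all follow from one quadratic relation and a local Koszul
computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The case of the diagonal}

Throughout, $X$ and $Y$ are either complex manifolds, or smooth schemes over a
field $\mathbf{k}$ of characteristic zero. By work of Kapranov \cite{Kapranov},
Markarian \cite{Markarian} and Ramadoss \cite{Ramadoss}, the Atiyah class is a
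Lie bracket on $\Ten_X[-1]$, whose enveloping algebra is
$\mathrm{pr}_{1*}\RHom_{\cO_{X\times X}}(\cO_X,\cO_X)$. In this dictionary the
Hochschild--Kostant--Rosenberg (HKR) isomorphism plays the role of the
Poincar\'e--Birkhoff--Witt (PBW) isomorphism. The product is available from the
start, because the projection $\mathrm{pr}_1$ carries algebras on $X\times X$ to
algebras on $X$.

\subsection{Quantized cycles and tameness}

A general closed embedding $i\colon X\hookrightarrow Y$ has no such projection.
Let $\cI$ be its ideal, and let $S$ and $W$ be the neighbourhoods of $X$ defined
by $\cI^2$ and $\cI^3$. A \emph{quantized cycle} $(X,\sigma)$ is given by a
retraction $\sigma\colon S\to X$ of the inclusion. This is enough to produce HKR
isomorphisms, as shown by Arinkin and C\u{a}ld\u{a}raru \cite{AC}, and by Grivaux
\cite{Grivaux} following Kashiwara. It also defines the class
$\alpha\in\Ext^1_{\cO_X}(\Nor^*_{X/Y},\Sym^2\Nor^*_{X/Y})$ of the extension
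\[
0\longrightarrow \Sym^2\Nor^*_{X/Y}\longrightarrow\sigma_*(\cI/\cI^3)
\longrightarrow\Nor^*_{X/Y}\longrightarrow 0 .
\]
The cycle is \emph{tame} when $\sigma^*\Nor^*_{X/Y}$ is the restriction of a
vector bundle on $W$. This condition comes from Yu's work \cite{Yu}.

The complex $\RHom_{\cO_Y}(\cO_X,\cO_X)$ can be regarded as a complex of
$\cO_X$-modules in two ways, depending on which argument is resolved:
\[
A^\ell=\RHom^\ell_{\cO_Y}(\cO_X,\cO_X)=\RHom_{\cO_X}(\mathbb{L}i^*i_*\cO_X,\cO_X),
\qquad
A^r=\RHom^r_{\cO_Y}(\cO_X,\cO_X)=i^!i_*\cO_X .
\]
Here $i^!$ is the right derived functor of $\sHom_{\cO_Y}(\cO_X,-)$, with values
in $\cO_X$-modules. Neither object has an evident $\cO_X$-bilinear product. Both
receive a change of rings morphism from the Yoneda algebra
\[
B=\sigma_*\RHom_{\cO_S}(\cO_X,\cO_X).
\]

\subsection{The principal result}

Our aim is a simpler proof of the main theorem of \cite{CG}.\footnote{This is
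Theorem~1, restated as Theorem~5.8. Numbers refer to the arXiv version of
November 2017.}

\begin{maintheorem}[Calaque--Grivaux]\label{main}
If $(X,\sigma)$ is tame, then $\alpha$ makes $\Nor^*_{X/Y}[1]$ a Lie coalgebra,
and $V=\Nor_{X/Y}[-1]$ a Lie algebra, in $\D^{\mathrm b}(X)$. This Lie algebra
has a universal enveloping algebra $\Env(V)$. Each of $A^\ell$ and $A^r$ has a
unique algebra structure in $\D^{\mathrm b}(X)$ for which the morphism from $B$
is an algebra morphism. The diagrams
\[
\xymatrix@R=18pt{
B\ar[r]\ar[dd]_-{\mathrm{HKR}} & A^\ell\ar[d]^-{\mathrm{HKR}}\\
& \Sym(V)\ar[d]^-{\mathrm{PBW}}\\
\Ten(V)\ar[r] & \Env(V)}
\qquad\qquad
\xymatrix@R=18pt{
B\ar[r]\ar[dd]_-{\mathrm{dual\ HKR}} & A^r\ar[d]^-{\mathrm{dual\ HKR}}\\
& \Sym(V)\ar[d]^-{\mathrm{PBW}}\\
\Ten(V)\ar[r] & \Env(V)}
\]
commute, their rows are algebra morphisms, and their vertical arrows are
invertible.
\end{maintheorem}

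The proof in \cite{CG} expands the morphism $\Ten(V)\to A^\ell$ in structure
constants $c_p^k$, finds a recursion for them, and extracts the Jacobi identity
from a computation in $\mathbf{k}[\mathfrak S_3]$. Independently, it constructs
$\Env(V)$ by a PBW theorem for Karoubian symmetric monoidal categories. That
theorem is deduced from the classical one by means of the
Baker--Campbell--Hausdorff series and the operad of symmetric multibraces. The
two objects are then identified because their structure constants obey the same
recursion.

We use none of these steps. The point is that there is no need to construct
$\Env(V)$ separately. Suppose that a morphism $p\colon\Ten(V)\to A$, where $A$
is just an object, is invertible on symmetric tensors and kills the two-sided
ideal generated by the relations $xy-yx-[x,y]$. Every tensor is symmetric modulo
this ideal, so $A$ is the quotient of $\Ten(V)$ by it. Thus $A$ is an algebra
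with the required universal property, and the Jacobi identity holds because $V$
is a direct factor of $A$. We check that this reasoning is valid in a derived
category, and that it applies to $A^\ell$ and $A^r$ at once.

Several ingredients are borrowed, although we prove all of them below.
\begin{itemize}
\item[--] Lemma~\ref{straight} is the elementary spanning half of the PBW
theorem. Combining a spanning statement with a model in which the normal forms
are independent is a classical device, see for instance \cite{Bergman}.
\item[--] The closest precedents for Proposition~\ref{criterion} are the reverse
PBW theorem \cite[Proposition~2.7]{CG} and Markarian's treatment of the diagonal
\cite[Theorem~1]{Markarian}. Both start from an object that is already an
algebra. The idea of obtaining the product by passing to a quotient appears in
Case~B of the proof in \cite{CG}, under the stronger hypothesis that $\sigma$
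extends to $W$.
\item[--] Proposition~\ref{hkr} is the HKR theorem of \cite{AC,Grivaux}, in the
form used in \cite{CG}. As in \cite{AC}, it is checked locally.
\item[--] Lemmas~\ref{relation} and~\ref{vanishing} are the geometric content of
\cite[Propositions~5.3 and~5.4]{CG}.
\end{itemize}
Beyond this we use only standard homological algebra: Koszul resolutions, and
the adjunctions between derived functors on ringed spaces \cite{Spaltenstein}.
Yu's formula for the quantized cycle class, of which \cite{CG} gives a second
proof, is a separate result and is not discussed here.

\subsection{Plan of the paper}

\begin{itemize}
\item[--] \S\ref{sec:alg} gives the criterion for recognizing an enveloping
algebra.
\item[--] \S\ref{sec:first} sets up the HKR isomorphisms, which provide the first
hypothesis of the criterion.
\item[--] \S\ref{sec:tame} deduces the second hypothesis from tameness, and
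proves Theorem~\ref{main}.
\item[--] \S\ref{sec:end} records two consequences of the argument.
\end{itemize}

\section{Universal enveloping algebras}\label{sec:alg}

\subsection{Setting}

Let $\mathcal C$ be a $\mathbf k$-linear symmetric monoidal category with
countable direct sums, over which the tensor product distributes. Algebras are
associative and unital, and $\tau$ denotes the symmetry of a tensor square. Fix
an object $V$ such that the averaging idempotents
$\pi_n=\frac1{n!}\sum_{g\in\mathfrak S_n}g$ of $V^{\otimes n}$ split, and call
their images $\Sym^nV$. We write
\[
T=\Ten(V)=\bigoplus_{n\geq0}V^{\otimes n},\qquad
\iota_n\colon V^{\otimes n}\to T,\qquad
s\colon\Sym(V)=\bigoplus_{n\geq 0}\Sym^nV\to T
\]
for the tensor algebra and the inclusions, and $m$ for the product of $T$. If $f$
and $g$ are morphisms to the same algebra, $f\cdot g$ stands for $f\otimes g$
followed by the product.

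A universal enveloping algebra of a Lie algebra $V$ is an algebra $\Env(V)$ that
is initial among algebras equipped with a Lie morphism from $V$. Its PBW morphism
is the composite $\Sym(V)\xrightarrow{s}T\to\Env(V)$.

Now let $\mu\colon V^{\otimes2}\to V$ be an \emph{arbitrary} morphism, and put
\begin{equation}\label{rho}
\rho=\iota_2\circ(1-\tau)-\iota_1\circ\mu\colon V^{\otimes2}\to T,
\qquad
R=\id_T\cdot\rho\cdot\id_T\colon T\otimes V^{\otimes2}\otimes T\to T .
\end{equation}
The components of $R$ are the morphisms $\iota_a\cdot\rho\cdot\iota_b$ for
$a,b\geq0$. Since images need not exist in $\mathcal C$, we use $R$ in place of
the ideal generated by $\rho$.

\subsection{Straightening of tensors}

\begin{lemma}\label{straight}
There are morphisms $u\colon T\to\Sym(V)$ and
$v\colon T\to T\otimes V^{\otimes2}\otimes T$ such that $\id_T=su+Rv$.
\end{lemma}

\begin{proof}
Let $P_n\subset\Hom(V^{\otimes n},T)$ be the subspace of morphisms of the form
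$su+Rv$. It is stable under the right action of $\mathfrak S_n$. It suffices to
show that $\iota_n\in P_n$ for all $n$, which is clear for $n\leq1$. Let
$n\geq2$, and let $\tau_a$ be the transposition $(a,a+1)$. By \eqref{rho},
\[
\iota_n-\iota_n\tau_a=\iota_{a-1}\cdot\rho\cdot\iota_{n-a-1}
+\iota_{n-1}\circ(\id^{\otimes a-1}\otimes\mu\otimes\id^{\otimes n-a-1}).
\]
The first term on the right factors through $R$, and the second lies in $P_n$ by
induction. The class of $\iota_n$ modulo $P_n$ is therefore fixed by every
$\tau_a$, hence by $\mathfrak S_n$. So it equals the class of $\iota_n\pi_n$,
which is zero since $\iota_n\pi_n$ factors through $s$.
\end{proof}

\subsection{A recognition criterion}

\begin{proposition}\label{criterion}
Let $A$ be an object of $\mathcal C$, and let $p\colon T\to A$ be a morphism such
that
\begin{enumerate}
\item[(H1)] $ps\colon\Sym(V)\to A$ is an isomorphism;
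\item[(H2)] $pR=0$.
\end{enumerate}
Then $A$ has a unique algebra structure for which $p$ is an algebra morphism.
Moreover $\mu$ is a Lie bracket, and $e=p\iota_1\colon V\to A$ makes $A$ a
universal enveloping algebra of $(V,\mu)$.
\end{proposition}

\begin{proof}
Use (H1) to identify $A$ with $\Sym(V)$, so that $ps=\id_A$. All tensor powers of
$p$ are then split epimorphisms, and $e$ is a split monomorphism. Applying $p$ to
the identity of Lemma~\ref{straight} gives $p=u$, whence
\begin{equation}\label{split}
\id_T=sp+Rv .
\end{equation}

\emph{The product.} Since $m$ is associative, $m(R\otimes\id)$ and
$m(\id\otimes R)$ factor through $R$, so $p$ kills them. Put
$m_A=pm(s\otimes s)$. Inserting \eqref{split} in both arguments of $pm$, we find
\[
pm=pm(sp\otimes sp)=m_A(p\otimes p).
\]
As the tensor powers of $p$ are epimorphisms, this equation determines $m_A$, and
shows that $m_A$ is associative with unit $p\iota_0$.

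\emph{The Lie axioms.} The equation $p\rho=0$, which is part of (H2), reads
\[
e\mu=m_A(1-\tau)(e\otimes e).
\]
Thus the monomorphism $e$ carries $\mu$ to the commutator of an associative
algebra. Consequently $\mu$ is antisymmetric and satisfies the Jacobi identity.

\emph{The universal property.} Let $C$ be an algebra and $f\colon V\to C$ a Lie
morphism. The algebra morphism $\tilde f\colon T\to C$ extending $f$ kills
$\rho$, hence $R$. By \eqref{split}, $\tilde f=gp$ with $g=\tilde fs$. The
morphism $g$ is unital and satisfies $ge=f$. It is multiplicative because $gp$ is
so and $p\otimes p$ is an epimorphism. Finally, any algebra morphism $g'$ with
$g'e=f$ satisfies $g'p=\tilde f$, so $g'=g$.
\end{proof}

\section{The first formal neighbourhood}\label{sec:first}

\subsection{Setting}

In this section $(X,\sigma)$ is any quantized cycle. We denote by $\D(Z)$ the
derived category of all $\cO_Z$-modules, and by $\Hom_Z$ its morphisms. Direct
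images along $X\subset S\subset W\subset Y$ are omitted from the notation. Put
\[
E=\cI/\cI^2=\Nor^*_{X/Y},\qquad L=E[1],\qquad V=L^*=\Nor_{X/Y}[-1],
\]
where $M^*=\RHom_{\cO_X}(M,\cO_X)$. We shall apply \S\ref{sec:alg} to this object
$V$ of $\mathcal C=\D(X)$. By the sign rule, $\Sym^nV$ is the sheaf of
antisymmetric tensors in $\Nor_{X/Y}^{\otimes n}$, placed in degree $n$. In
particular $\Sym(V)$ is a bounded complex of vector bundles.

For a morphism $w$ of $\D(S)$ and an object $M$ of $\D(X)$, we abbreviate
$w\otimes^{\mathbb L}_{\cO_S}\id_{\sigma^*M}$ to $w\otimes\id_M$. Since $\sigma$
is a retraction, this agrees with the tensor product of $\D(X)$ on objects and
morphisms coming from $X$.

\subsection{Morphisms to the Yoneda algebra}

For $M$ in $\D(X)$, the usual adjunctions give the horizontal bijections in the
diagram
\begin{equation}\label{adj}
\vcenter{\xymatrix{
\Hom_S(\cO_X,M^*)\ar[d] & \Hom_X(M,B)\ar[l]_-{\sim}\ar[d]^-{q^\ell} &
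\Hom_X(M,B)\ar[r]^-{\sim}\ar[d]_-{q^r} & \Hom_S(M,\cO_X)\ar[d]\\
\Hom_Y(\cO_X,M^*) & \Hom_X(M,A^\ell)\ar[l]_-{\sim} &
\Hom_X(M,A^r)\ar[r]^-{\sim} & \Hom_Y(M,\cO_X).}}
\end{equation}
For the top row we have used $\sigma^*M\otimes^{\mathbb L}_{\cO_S}\cO_X=M$ and
$\RHom_{\cO_S}(\sigma^*M,\cO_X)=M^*$. The outer vertical arrows are direct images
from $S$ to $Y$. The change of rings morphisms $q^\ell\colon B\to A^\ell$ and
$q^r\colon B\to A^r$ are the ones that make the squares commute. On cohomology
sheaves, both induce the natural morphism of Yoneda algebras
\begin{equation}\label{change}
\sExt^\bullet_{\cO_S}(\cO_X,\cO_X)\longrightarrow
\sExt^\bullet_{\cO_Y}(\cO_X,\cO_X).
\end{equation}

Given $f\colon M\to B$, let $f^\ell\colon\cO_X\to M^*$ and $f^r\colon M\to\cO_X$
be the corresponding morphisms of $\D(S)$. If $M$ is perfect, they are related by
the evaluation $M^*\otimes M\to\cO_X$:
\begin{equation}\label{lr}
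f^r=\mathrm{ev}\circ(f^\ell\otimes\id_M).
\end{equation}
The product of $B$ is composition of endomorphisms. For $g\colon M'\to B$, with
$M$ and $M'$ perfect, this means that
\begin{equation}\label{prod}
(f\cdot g)^r=f^r\circ(\id_M\otimes g^r),
\qquad\text{or equivalently}\qquad
(f\cdot g)^\ell=(f^\ell\otimes\id_{M'^*})\circ g^\ell .
\end{equation}
Here and below, $(M\otimes M')^*$ is identified with $M^*\otimes M'^*$ by the
canonical isomorphism, which is compatible with the symmetries.

\subsection{The HKR isomorphisms}

Let $\theta\colon\cO_X\to L$ be the class in $\D(S)$ of the exact sequence
\begin{equation}\label{seq1}
0\longrightarrow\cI/\cI^2\longrightarrow\cO_Y/\cI^2\longrightarrow\cO_Y/\cI
\longrightarrow0 .
\end{equation}
With the sign convention of \cite{CG}, set $\Delta_0=\id$ and
$\Delta_n=-(\theta\otimes\id_{L^{\otimes n-1}})\circ\Delta_{n-1}
\colon\cO_X\to L^{\otimes n}$. Let
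\[
h\colon\Ten(V)\to B
\]
be the algebra morphism determined by $(h\iota_1)^\ell=\Delta_1$, and put
$p^\ell=q^\ell h$ and $p^r=q^rh$. By \eqref{prod}, we have
$(h\iota_n)^\ell=\Delta_n$ for all $n$.

\begin{proposition}\label{hkr}
The morphisms $h$, $p^\ell s$ and $p^rs$ are isomorphisms in $\D(X)$.
\end{proposition}

\begin{proof}
This can be checked locally, on cohomology sheaves. So assume that $\cI$ is
generated by a regular sequence $t_1,\dots,t_d$. It gives a basis of $E$, and a
dual basis $\partial_1,\dots,\partial_d$ of $\Nor_{X/Y}$. Let
$\xi_1,\dots,\xi_d\in\Ext^1_{\cO_S}(\cO_X,\cO_X)$ be the components of $\theta$.
Up to a sign depending only on $n$, the map $\mathcal H^n(h)$ sends
$\partial_{a_1}\otimes\dots\otimes\partial_{a_n}$ to the Yoneda product
$\xi_{a_1}\cdots\xi_{a_n}$.

Apply $\sExt^\bullet_{\cO_S}(-,\cO_X)$ to \eqref{seq1}. The middle term of
\eqref{seq1} is free, and every map $\cO_S\to\cO_X$ vanishes on $E$. Hence the
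connecting map
\[
\sExt^n_{\cO_S}(\cO_X,\cO_X)^{\oplus d}=\sExt^n_{\cO_S}(E,\cO_X)
\longrightarrow\sExt^{n+1}_{\cO_S}(\cO_X,\cO_X),
\qquad (x_a)\longmapsto\pm\sum_a x_a\xi_a,
\]
is bijective for all $n\geq0$. The words in the $\xi_a$ therefore form an
$\cO_X$-basis of $\mathcal H^\bullet(B)$, and $h$ is an isomorphism.

On $Y$, resolve $\cO_X$ by the Koszul complex
$K=\Lambda^\bullet(\cO_Y^{\oplus d})$. Its differential is $\sum_at_aD_a$, where
$D_a$ is contraction with the $a$-th coordinate form. The image of $\xi_a$ under
\eqref{change} is the pushout of $0\to\cI\to\cO_Y\to\cO_X\to0$ along
$\cI\to E\xrightarrow{\partial_a}\cO_X$. Up to a sign independent of $a$, it is
thus represented by the chain map $D_a\colon K\to K[1]$. The $D_a$ anticommute.
The products $D_{a_1}\cdots D_{a_n}$ with $a_1<\dots<a_n$, followed by
$K\to\cO_X$, form a basis of the complex $\sHom_{\cO_Y}(K,\cO_X)$, whose
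differential is zero. It follows that $\mathcal H^n(p^\ell)$ and
$\mathcal H^n(p^r)$ are identified with the projection
$\Nor_{X/Y}^{\otimes n}\to\Lambda^n\Nor_{X/Y}$, which is bijective on
antisymmetric tensors.
\end{proof}

In Theorem~\ref{main}, the arrows labelled HKR are $h^{-1}$ and
$(p^\ell s)^{-1}$, and those labelled dual HKR are $h^{-1}$ and $(p^rs)^{-1}$.
These are the isomorphisms of \cite[\S4.1.2 and \S4.3.3]{CG}. Indeed, the first
two are defined there by precomposition with the morphisms
$\Delta_n=(h\iota_n)^\ell$ and their symmetric parts. The dual ones are defined
by postcomposition with the iterates of $(h\iota_1)^r\colon V\to\cO_X$ and their
symmetric parts, and by \eqref{prod} these iterates are the $(h\iota_n)^r$.

\section{Tame quantized cycles}\label{sec:tame}

\subsection{The quadratic relation}

We first fix the normalization of the bracket. Identify $L\otimes L$ with
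$(E\otimes E)[2]$ by taking $P=L$ in the natural isomorphism
$P\otimes E[1]\simeq(P\otimes E)[1]$. Then
$\theta\otimes\id_L=(\theta\otimes\id_E)[1]$, and the symmetry $\tau$ of
$L\otimes L$ becomes $x\otimes y\mapsto-y\otimes x$. Consider the maps
\[
c\colon E\otimes E\to\Sym^2E,\quad x\otimes y\mapsto xy,
\qquad\qquad
\kappa\colon\Sym^2E\to E\otimes E,\quad xy\mapsto x\otimes y+y\otimes x .
\]
From now on we omit shifts of morphisms. Thus $\kappa c=1-\tau$ on $L\otimes L$.
The cobracket defined by $\alpha$ is $\kappa\alpha\colon L\to L\otimes L$, and
the bracket is its dual\footnote{In \cite{CG}, $\Sym^2E$ is embedded in
$E\otimes E$ by $\kappa/2$. The bracket whose enveloping algebra is taken is
accordingly written $2\alpha$ there, see \cite[Theorem~2.11]{CG}.}
\[
\mu=(\kappa\alpha)^*\colon V\otimes V\to V .
\]
Let $\rho$ and $R$ be attached to this $\mu$ by \eqref{rho}. Finally, let
$\eta\colon E\to\Sym^2E[1]$ be the class in $\D(S)$ of the exact sequence of
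$\cO_S$-modules
\begin{equation}\label{seq2}
0\longrightarrow\cI^2/\cI^3\longrightarrow\cI/\cI^3\longrightarrow\cI/\cI^2
\longrightarrow0 .
\end{equation}
The next lemma says that $\rho$ is obtained by splicing \eqref{seq1} and
\eqref{seq2}.

\begin{lemma}\label{relation}
In $\D(S)$ we have $(h\rho)^\ell=\kappa\circ\eta\circ\theta$.
\end{lemma}

\begin{proof}
An extension of $\cO_S$-modules $0\to\Sym^2E\to Q\to E\to0$ has two invariants.
The first is its class as an extension of $\cO_X$-modules, via $\sigma$. The
second is the map $E\otimes E\to\Sym^2E$ induced by the action of the ideal
$E\subset\cO_S$ on $Q$. Both are additive for the Baer sum. If both vanish, there
is an $\cO_X$-linear splitting, and it is $\cO_S$-linear since $E$ acts by zero.
So the two invariants determine the class of the extension.

The invariants of $\eta$ are $(\alpha,c)$. Those of $\alpha$, viewed in $\D(S)$,
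are $(\alpha,0)$. The class $c\circ(\theta\otimes\id_E)$ is the pushout of
$0\to E\otimes E\to\sigma^*E\to E\to0$ along $c$, so its invariants are $(0,c)$.
Hence $\eta=\alpha+c\circ(\theta\otimes\id_E)$, and
\[
\kappa\eta\theta
=(1-\tau)\circ(\theta\otimes\id_L)\circ\theta+\kappa\alpha\theta
=(1-\tau)\circ\Delta_2-\mu^*\circ\Delta_1
=(h\rho)^\ell. \qedhere
\]
\end{proof}

\subsection{The vanishing lemma}

\begin{lemma}\label{vanishing}
Let $F$ be a vector bundle on $X$ such that $\sigma^*F$ extends to a vector
bundle $G$ on $W$. Then $(\eta\circ\theta)\otimes\id_F$ has zero image in
$\D(Y)$.
\end{lemma}

\begin{proof}
On $\cO_S$-modules, the functors $-\otimes_{\cO_S}\sigma^*F$ and
$-\otimes_{\cO_W}G$ agree. As $G$ is flat over $\cO_W$, the morphisms
$\theta\otimes\id_F$ and $\eta\otimes\id_F$ are the classes of
\[
0\to\cI G/\cI^2G\to G/\cI^2G\to G/\cI G\to0
\qquad\text{and}\qquad
0\to\cI^2G\to\cI G\xrightarrow{\ \varpi\ }\cI G/\cI^2G\to0 .
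\]
Over $\cO_Y$, the first sequence is the pushout of
$0\to\cI G\to G\to G/\cI G\to0$ along $\varpi$. So $\theta\otimes\id_F$ factors
through $\varpi$ in $\D(Y)$. But $(\eta\otimes\id_F)\circ\varpi=0$, these being
consecutive arrows in the triangle of the second sequence.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Proposition~\ref{criterion} to $p^\ell$ and $p^r$. Hypothesis (H1) holds
by Proposition~\ref{hkr}. Let us check (H2).

Let $M$ be a tensor product of finitely many copies of $L$ and $V$, possibly
none. Then $M$ is a shift of a tensor product $F$ of copies of $E$ and $E^*$. By
tameness $\sigma^*E$ extends to a vector bundle on $W$. Taking duals and tensor
products, so does $\sigma^*F$. Lemmas~\ref{relation} and~\ref{vanishing} now show
that
\begin{equation}\label{null}
(h\rho)^\ell\otimes\id_M\ \text{ has zero image in }\D(Y).
\end{equation}
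Consider a component
$f=h\iota_a\cdot h\rho\cdot h\iota_b\colon V^{\otimes a+2+b}\to B$ of $hR$. By
\eqref{prod},
\[
f^\ell=(\Delta_a\otimes\id_{L^{\otimes 2+b}})\circ
\big((h\rho)^\ell\otimes\id_{L^{\otimes b}}\big)\circ\Delta_b .
\]
Thus $f^\ell$ factors through $(h\rho)^\ell\otimes\id_M$ for $M=L^{\otimes b}$.
By \eqref{lr}, $f^r$ does so for $M=L^{\otimes b}\otimes V^{\otimes a+2+b}$. Both
have zero image in $\D(Y)$ by \eqref{null}. According to \eqref{adj}, this means
that $q^\ell f=0$ and $q^rf=0$. Hence $p^\ell R=0$ and $p^rR=0$, which is (H2).

Let $(A,p)$ be either $(A^\ell,p^\ell)$ or $(A^r,p^r)$. The object
$A\simeq\Sym(V)$ lies in $\D^{\mathrm b}(X)$. By Proposition~\ref{criterion},
$\mu$ is a Lie bracket, so its dual $\kappa\alpha$ is a Lie cobracket. Also, $A$
has a unique algebra structure for which $p$ is an algebra morphism. Since $h$ is
an algebra isomorphism, this is the unique structure for which $B\to A$ is an
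algebra morphism.

Lastly, $A$ is a universal enveloping algebra of $(V,\mu)$. So $\Env(V)$ exists,
and there is an algebra isomorphism $\phi\colon A\to\Env(V)$ such that $\phi p$
is the canonical morphism $\Ten(V)\to\Env(V)$. Composing with $s$ gives
$\mathrm{PBW}=\phi\circ ps$. Therefore PBW is invertible, the right-hand column
of the diagram is $\mathrm{PBW}\circ(ps)^{-1}=\phi$, and the diagram commutes.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{The Ext algebra}

The products of Theorem~\ref{main} induce the Yoneda product on
$\Ext^\bullet_{\cO_Y}(\cO_X,\cO_X)$. Indeed, $q^\ell$ and $q^r$ are split
epimorphisms, so the map
$\Ext^\bullet_{\cO_S}(\cO_X,\cO_X)\to\Ext^\bullet_{\cO_Y}(\cO_X,\cO_X)$ that they
induce on hypercohomology is onto. This map is multiplicative both for the Yoneda
product of the target and for the products given by the theorem, so these
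coincide. We recover the description of the Ext algebra as
$\mathbb H^\bullet(X,\Env(V))$ given in \cite[\S6.3]{CG}.

\subsection{Positive characteristic}

The only denominators in our proof come from averaging. As a result,
Theorem~\ref{main} remains true for smooth schemes over any field in which
$(d+1)!$ is invertible, where $d$ is the codimension of $X$ and
$\Sym(V)=\bigoplus_{n\leq d}\Sym^nV$. One change is needed. In the proof of
Lemma~\ref{straight}, for $n>d$, average $\iota_n$ over the subgroup
$\mathfrak S_{d+1}$ of $\mathfrak S_n$. This average is zero because
$\Lambda^{d+1}\Nor_{X/Y}=0$, so again $\iota_n\in P_n$.

\end{document}
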